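# Continuous-Variable Oblivious Transfer against General Storage Attacks, with Coherent States or at Any Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oblivious transfer can be realized with quantum light if a cheater's quantum memory is imperfect. The known continuous-variable protocol needs squeezing and less than 50% loss. Its proof measures the memory by its classical capacity, and gives useful rates only for Gaussian or independent and identical encodings. We show that each of these restrictions can be removed. We prove asymptotically tight uncertainty relations for arbitrary encodings, and a relation that involves only the quantum capacity of the memory. We also prove that hashing two strings of joint min-entropy $H$ gives oblivious transfer of $H/2-O(\log 1/\epsilon)$ bits against arbitrary quantum side information. Placing the squeezed-light source with the receiver then gives a positive rate at every loss. Below 50% loss, coherent states suffice.

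---

Oblivious transfer (OT) is sufficient for all secure two-party computation [1], but quantum mechanics alone cannot provide it [2]. It becomes possible if a cheater's quantum memory is small or noisy [3–6]. For qubits, security has been tied to the classical capacity of the memory [5,6], to its entanglement cost [7] and to its quantum capacity [8]. Error tolerance was studied further in [9].

Furrer *et al.* [10] brought this model to continuous variables (CV), with a protocol based on two-mode squeezed (EPR) states and homodyne detection. They posed three problems: to find tight uncertainty relations without assumptions on the attack, to replace the classical capacity by the quantum capacity, and to decide whether coherent states suffice. Their protocol also fails at 50% loss.

Here we answer the three questions and remove the loss limit. One obstacle is common to qubits and CV. Proofs for the simple OT protocols use min-entropy splitting [4], which needs classical side information, so the memory has to be accounted for separately. We replace this step by a hashing theorem that holds for quantum side information. Our results consequently improve the known bounds for qubits as well.

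## I. RESULTS

### A. Oblivious transfer in the noisy-storage model

In one-out-of-two randomized OT (1-2 rOT), Alice obtains two random $\ell$-bit strings $s_0,s_1$. Bob chooses a bit $t$ and obtains $s_t$. We use units in which $[X,P]=2i$, so the vacuum has variance 1, and $\log$ is binary. We consider three protocols.

*Forward protocol.* Alice prepares $n$ EPR states of quadrature variance $V>1$ and sends one mode of each to Bob. She draws $\theta\in\{0,1\}^n$ uniformly and measures $X$ on her $i$th mode if $\theta_i=0$, and $P$ otherwise. The string $Z_k$ collects her outcomes with $\theta_i=k$.

*Reverse protocol.* This is the same, except that Bob prepares the EPR states and sends one mode of each to Alice.

*Coherent-state protocol.* Alice sends $n$ coherent states whose quadrature means $x_i,p_i$ are independent centered Gaussians of variance $2N$. The string $Z_0$ collects the $x_i$, and $Z_1$ the $p_i$. Here $\theta$ is trivial.

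The remaining steps are common to all three. Bob measures $X$ on all his modes if $t=0$, and $P$ if $t=1$. Alice replaces each of her values $x$ by $\lfloor x/\delta\rfloor$; we call the whole record $Z$. After the last mode has been exchanged she waits for a time $\Delta t$.

If one of her values lies outside a fixed range $[-\alpha_{\rm cut},\alpha_{\rm cut})$, she aborts and outputs fresh random strings. Otherwise she sends $\theta$, syndromes of $Z_0$ and $Z_1$ of total length $nr_{\rm IR}$, and two independent random Toeplitz hash functions $f,g$. She outputs $s_0=f(Z_0)$ and $s_1=g(Z_1)$. Bob decodes $Z_t$ and hashes it.

The forward protocol is that of [10], with Bob's bases chosen as in [4] so that he sends no message. Our proof also covers the version in [10], where he announces index sets. The reverse protocol adapts reverse reconciliation from key distribution [11]. Throughout, the devices of an honest party are trusted.

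### B. Correctness of the protocols

Let $\epsilon_{\rm IR}$ bound the probability that an honest run aborts or that decoding fails. Then Bob obtains $s_t$ except with probability $\epsilon_{\rm IR}$.

Uniformity follows from Eq. (1) below. An honest Bob with $t=0$ knows $s_0$, so the hidden string is $s_1$, except with probability $O(\epsilon_{\rm IR}+\epsilon_A)$. The same holds with 0 and 1 exchanged, and the distribution of $(s_0,s_1)$ does not depend on $t$. Hence the pair is uniform up to an error of that order.

### C. Security of the protocols

As in [10], a protocol is secure for Bob if Alice learns nothing about $t$. This holds perfectly. Bob sends no message, and the modes he emits in the reverse protocol do not depend on $t$.

In the two EPR protocols, $Z_0$ and $Z_1$ belong to disjoint modes, and the argument of [4] also shows that a dishonest Alice is committed to both strings. We do not claim this additional property for the coherent-state protocol.

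For Alice we use the criterion of [10]. There must be a classical bit $D$ such that

$$\big\|\rho_{S_DS_{1-D}DB'}-\tau_{S_D}\otimes\rho_{S_{1-D}DB'}\big\|_1\le\epsilon_A, \tag{1}$$

where $B'$ is everything Bob finally holds and $\tau_{S_D}$ is uniform. We call a state of $S_0S_1B'$ *ideal* if it has an extension for which the left side vanishes.

A dishonest Bob may apply any operation before the waiting time, and in the reverse protocol he may send any state. He keeps unlimited classical data $K$, while his quantum data pass through a memory channel $\mathcal F$. We write $B$ for $K$ together with the output of $\mathcal F$.

Fix $0<\epsilon_A<1$ and put

$$p=\Big(\frac{\epsilon_A}{24}\Big)^2,\qquad \Gamma=\log e\,\sqrt{\frac{2\pi\ln(1/p)}{n}},\qquad M=\frac{4\pi}{\delta^2}.$$

We assume $n\ge3\ln(1/p)$ and $M\ge1$. Two integers describe the memory:

- $q_C$ is the least $q$ such that no code sends $q$ uniform bits through $\mathcal F$ with success probability above $p/7$.
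- $q_Q$ is the least $q$ such that no code generates $q$ ebits through $\mathcal F$ with (squared) fidelity above $p/7$.

Finally, let $\lambda_s=\frac12\log M+\frac{1-s^2}{2}\log\frac e2$ and

$$\lambda_{\rm cl}=\max_{0<s\le1}\Big(\lambda_s-\frac{\Gamma}{s}2^{s\lambda_s/2}\Big),\quad \lambda_{\rm qu}=\tfrac12\log M-\Gamma M^{1/4},\quad \lambda_{\rm coh}=\log\frac{eMN}{N+1}-\Gamma .$$

**Theorem 1 (uncertainty relations).** *For every attack, the subnormalized state in which Alice does not abort satisfies $H_{\min}^{3\sqrt p}(Z|\theta B)\ge H$, where*

- *(a) $H=n\lambda_{\rm cl}-q_C$ in the forward and reverse protocols;*
- *(b) $H=n\lambda_{\rm qu}-q_Q/2$ in the same two protocols, if $M$ is an integer;*
- *(c) $H=n\lambda_{\rm coh}-q_C$ in the coherent-state protocol.*

As $n\to\infty$, $\lambda_{\rm cl}$ tends to $\frac12\log(2\pi e/\delta^2)$. Ref. [10] obtains this value only under its Gaussian or i.i.d. assumption. Neither it nor $\lambda_{\rm coh}$ can be improved for small $\delta$, since Bob attains both by heterodyne detection. Part (b) is a one-shot counterpart of the von Neumann relations of [12].

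**Theorem 2 (hashing).** *Let $\rho_{Z_0Z_1B}$ be a subnormalized finite-dimensional state, classical on $Z_0Z_1$. Let $f,g$ be independent random functions into $\{0,1\}^\ell$, under each of which distinct inputs collide with probability $2^{-\ell}$. Then the state of $f(Z_0)$, $g(Z_1)$ and $B'=Bfg$ is within*

$$6\cdot2^{[2\ell-H_{\min}(Z_0Z_1|B)]/5}$$

*in trace norm of an ideal state of the same trace.*

The factor 2 in front of $\ell$ is optimal, as independent strings of equal length show.

The bit $D$ need not exist before hashing. Suppose Bob holds $(|0,Z_0\rangle+|1,Z_1\rangle)/\sqrt2$ for uniform strings. Their joint min-entropy is large. But his state is pure given the strings, so however $D$ is defined he finds $Z_D$ with probability at least $1/2$. Accordingly, the splitting of König and Renner [13] produces a superposition of branches. Theorem 2 shows that hashing yields a classical choice.

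**Theorem 3 (security).** *With $H$ as in Theorem 1, each protocol satisfies Eq. (1) if*

$$\ell\le\tfrac12\big(H-nr_{\rm IR}-5\log(1/p)\big). \tag{2}$$

The explicit length derived in the Methods of [10] has the prefactor $1/4$ on the entropy and the leakage. Eq. (2) has $1/2$.

### D. Security for realistic memory devices

Let $\mathcal F$ consist of $\nu n$ uses of a channel with classical capacity $C$ and quantum capacity $Q$. If the strong converses hold, then $q_C\le\nu nC+o(n)$ and $q_Q\le\nu nQ+o(n)$. They hold for every finite-dimensional channel [14,15].

Let the honest parties share a line of transmissivity $\eta$. Write $v$ for the variance of one of Alice's values given Bob's matching outcome. Gaussian conditioning gives

$$v_{\rm fwd}=\frac{(1-\eta)V+\eta}{\eta V+1-\eta},\qquad v_{\rm rev}=1-\eta+\frac\eta V,\qquad v_{\rm coh}=\frac{2N}{1+2\eta N}.$$

Slepian–Wolf coding costs $\frac12\log(2\pi ev/\delta^2)+o(1)$ bits per value as $\delta\to0$. There are $n$ values in the EPR protocols and $2n$ in the coherent-state protocol. Taking $n,\alpha_{\rm cut}\to\infty$ and then $\delta\to0$ in Eq. (2), we obtain the rates

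$$R_{\rm EPR}=\frac14\Big[\log\frac1v-\min\Big\{2\nu C,\ \nu Q+\log\frac e2\Big\}\Big], \tag{3}$$

$$R_{\rm coh}=\frac12\Big[\log\frac{1+2\eta N}{1+N}-\nu C\Big]. \tag{4}$$

*Loss.* We have $v_{\rm rev}<1$ for all $\eta>0$ and $V>1$. The reverse protocol therefore works at any loss and with any squeezing, once enough signals are sent relative to the memory size. For small $\nu$ and strong squeezing its rate approaches $-\frac14\log(1-\eta)$.

*Coherent states.* For small $\nu$, Eq. (4) is positive whenever $\eta>1/2$. This threshold is optimal among protocols in which all light and all messages travel from Alice to Bob. For $\eta\le1/2$, a cheater can split Alice's output into two beams of transmissivity $\eta$ and run the honest program on both.

*Lossy bosonic memories.* A pure-loss memory of transmissivity $\tau<1$ has $Q=\max\{0,\log\frac{\tau}{1-\tau}\}$. Wilde [16] proved the strong converse without an energy constraint. The photon-number bound assumed in [10] is thus unnecessary. For $\tau\le1/2$, Eq. (3) is positive at *every* fixed storage rate $\nu$ as soon as $v<2/e$. In the reverse protocol this means $\eta(1-1/V)>1-2/e\approx0.264$.

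The photon-number bound can be dropped from the terms with $C$ too. The pure-loss channel is exactly teleportation with gain $\sqrt\tau$ over an EPR state with $\tau/(1-\tau)$ mean photons per mode [17]. Projecting these resource states onto their typical subspace changes them by $o(1)$, whatever the input. The memory is then simulated by classical data and $\nu nE+o(n)$ noiseless qubits, where $E=h_2(\tau)/(1-\tau)$ and $h_2$ is the binary entropy. Hence $C$ may be replaced by $E$ in Eqs. (3) and (4).

### E. Comparison at the parameters of the experiment

We report no new data. We evaluate Eq. (2) at the parameters that [10] quotes for its lossless channel: $n=2\times10^5$, $\epsilon_A=10^{-7}$, $r_{\rm IR}=4.36$ and $\delta\approx0.1$ (we take $M=1256$).

- For $\nu=0.01$ and at most 100 photons per memory mode, part (a) gives $\ell/n\ge0.31$. This holds even if the memory is lossless. The explicit formula of [10] gives less than $0.26$, even for Gaussian attacks without any memory.
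- For $\tau=0.75$ and no photon-number bound, part (b) gives $\ell/n\ge(0.48-\nu)/2$. The bounds of [10] vanish before $\nu=0.14$, for Gaussian encodings with at most 100 photons.

Both of our figures hold for arbitrary encodings. The summary formula in the main text of [10] has a larger prefactor than the one derived in its Methods, and the limit $0.14$ applies to both. Taken at face value, the summary formula gives a higher Gaussian-only rate than ours for small $\nu$ at this block length, because its finite-size term is smaller.

## II. DISCUSSION AND CONCLUSION

CV oblivious transfer is secure against arbitrary encodings at practical block lengths, and its security can be based on the quantum capacity of the memory. It needs no squeezing below 50% loss, and with squeezing it tolerates any loss.

The proof of Theorem 1(b) applies to any two mutually unbiased bases. For $n$ BB84 qubits it gives

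$$H_{\min}^{3\sqrt p}(Z|\theta B)\ge\tfrac12(n-q_Q)-2^{1/4}n\Gamma .$$

This is tight to first order, since Bob can store $q$ qubits and measure the rest in a fixed basis. At zero capacity it gives $1/2$ bit per qubit, where the relation of Dupuis, Fawzi and Wehner [8] gives $0.227$. For erasure memories it extends the bound of [9] to arbitrary encodings.

With Theorem 2, the non-interactive protocol of [4] transfers $(n-q)/4-O(\sqrt{n\log(1/\epsilon_A)})$ bits against $q$ stored qubits. Its original analysis gives about $n/8-q/2$ and requires $q<n/4$.

Some questions remain. We do not obtain coherent-state OT above 50% loss, which would need messages or light from Bob. Our coherent-state bound does not involve the quantum capacity. The finite-size term in $\lambda_{\rm cl}$ is of order $n^{-1/3}$ and may be improvable.

## III. METHODS

### A. Smooth min-entropy uncertainty relations

We use $H_{\min}(A|B)=-\log\min\{\operatorname{tr}\sigma:\rho_{AB}\le 1\otimes\sigma_B\}$, smoothed in the purified distance for subnormalized states [18]. This distance is a metric, contracts under trace-non-increasing operations, and can be preserved when a state is extended (Uhlmann's theorem).

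We take $B$ to be any finite-dimensional system produced from $K$ and the memory output. This is no restriction. The full state is a trace-norm limit of states recovered from such systems, and our bounds do not depend on the dimension.

In the coherent-state protocol, Alice may equivalently heterodyne one half of an EPR state with $N$ mean photons per mode. An outcome $\alpha$ corresponds to $x-ip=2\alpha\sqrt{N/(N+1)}$. In all three protocols, therefore, an attack is a joint state of Alice's $n$ modes, $K$ and the memory input, and this state is independent of $\theta$.

**Two tools.** The first is a dual form of the smoothing lemma of Datta and Renner [19]. Define

$$t_L(\rho_{AB})=\max\{\operatorname{tr}\rho T:\ 0\le T\le1,\ \operatorname{tr}_AT\le L\}.$$

For classical $A=Z$, a test $T$ is a family of operators $0\le E_z\le1$ with $\sum_zE_z\le L$.

**Lemma 1.** *If $t_L(\rho)\le\gamma$, then $H_{\min}^{\sqrt{2\gamma}}(A|B)\ge\log(L/\gamma)$.*

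*Proof.* Semidefinite duality gives $\sigma,\Delta\ge0$ with $\rho\le\Lambda+\Delta$, where $\Lambda=1\otimes\sigma$, and with $L\operatorname{tr}\sigma+\operatorname{tr}\Delta\le\gamma$. The operator $G=\Lambda^{1/2}(\Lambda+\Delta)^{-1/2}$ is a contraction, and $G\rho G^\dagger\le\Lambda$. Moreover

$$\operatorname{Re}\operatorname{tr}(1-G)\rho\le\operatorname{tr}(\Lambda+\Delta)-\operatorname{tr}\Lambda^{1/2}(\Lambda+\Delta)^{1/2}\le\operatorname{tr}\Delta\le\gamma .$$

So the generalized root fidelity of $\rho$ and $G\rho G^\dagger$ is at least $1-\gamma$, and their distance is at most $\sqrt{2\gamma}$. ∎

The second tool shows that it suffices to compare nearly opposite basis strings. Overlaps between basis strings were used in [20], and polynomials on the Boolean cube in recent strong converses [15,21]. We use Jensen's formula instead of polynomial approximation. Let $d=d(\theta,\theta')$ denote the Hamming distance.

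**Lemma 2.** *Let $F$ map $\{0,1\}^n$ into the unit ball of a Hilbert space, and let $b\ge1$. If*

$$|\langle F(\theta),F(\theta')\rangle|\le2^{-n\Gamma\sqrt b}\,b^{\,n-d}$$

*for all $\theta,\theta'$, then $\|\mathbb E_\theta F(\theta)\|\le p$.*

*Proof.* Let $\hat F(S)=\mathbb E_\theta(-1)^{\sum_{i\in S}\theta_i}F(\theta)$ and consider the polynomial

$$\Phi(w)=\sum_{S\subseteq[n]}w^{|S|}\|\hat F(S)\|^2=2^{-n}\sum_{\theta,\theta'}\Big(\frac{1+w}2\Big)^{n-d}\Big(\frac{1-w}2\Big)^{d}\langle F(\theta),F(\theta')\rangle .$$

We have $\Phi(0)=\|\mathbb EF\|^2$. By Parseval's identity, $|\Phi|\le1$ on the unit circle.

Put $\Delta=\sqrt{2\pi nb\ln(1/p)}$, so that $e^{-\Delta}=2^{-n\Gamma\sqrt b}$. For $w=-e^{i\varphi}$ we have $|1+w|\le|\varphi|$ and $|1-w|\le2$. The hypothesis then gives

$$|\Phi(w)|\le e^{-\Delta}(1+b|\varphi|/2)^n\le e^{-\Delta+nb|\varphi|/2}.$$

Let $\varphi_0=2\Delta/(nb)$. Since $n\ge3\ln(1/p)$, we have $\varphi_0<\pi$. Jensen's formula yields

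$$\ln\Phi(0)\le\frac1{2\pi}\int_{-\varphi_0}^{\varphi_0}\Big(-\Delta+\frac{nb|\varphi|}2\Big)d\varphi=-\frac{\Delta^2}{\pi nb}=2\ln p .\qquad∎$$

**Relations without quantum side information.**

**Lemma 3.** *Let Alice's modes be in any state. For each $\theta$, let $S_\theta$ be a set of at most $2^{n\lambda}$ values of $Z$. Here $\lambda=\lambda_{\rm cl}$ for homodyne detection and $\lambda=\lambda_{\rm coh}$ for heterodyne detection. Then $\Pr[Z\in S_\theta]\le p$.*

*Proof.* We may assume that the state is a vector $\psi$ and that $L:=2^{n\lambda}\ge1$.

*Homodyne detection.* Let $\Pi_\theta$ project onto the event $Z\in S_\theta$ in the bases $\theta$. On the modes where $\theta$ and $\theta'$ agree, $\Pi_\theta$ and $\Pi_{\theta'}$ are functions of the same quadratures, whose values we fix. On the other $d$ modes they are indicator functions of sets of volume at most $L\delta^d$, in two representations related by a Fourier transform and coordinate reflections. After dividing the variables by $\sqrt{4\pi}$, the kernel is $e^{-2\pi i x\cdot y}$ and the volumes are at most $LM^{-d/2}$.

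Let $1/a=(1+s)/2$ and $1/a'=(1-s)/2$. Beckner's inequality [22] states that $\|\hat h\|_{a'}\le c_s^{\,d}\|h\|_a$ on $\mathbb R^d$, with $c_s^2=a^{1/a}/a'^{1/a'}$. Expanding in $s$ gives

$$\frac{\ln c_s^2}{s}=\ln\frac2e+\sum_{k\ge1}\frac{s^{2k}}{2k(2k+1)}\le(1-s^2)\ln\frac2e ,$$

because the series equals $\ln(e/2)$ at $s=1$. Applying Hölder's inequality on each of the two sets, we find

$$\|\Pi_\theta\Pi_{\theta'}\|\le(LM^{-d/2})^sc_s^{\,d}\le(L2^{-n\lambda_s})^s\,b^{\,n-d},\qquad b=2^{s\lambda_s}.$$

For the $s$ that defines $\lambda_{\rm cl}$, the prefactor equals $2^{-n\Gamma\sqrt b}$. Lemma 2 with $F(\theta)=\Pi_\theta\psi$ gives $\Pr[Z\in S_\theta]=\langle\psi,\mathbb EF\rangle\le p$.

*Heterodyne detection.* The outcome has density $|\langle\alpha|\psi\rangle|^2$ with respect to $d^{2n}\alpha/\pi^n$. Lieb's inequality [23] states that the $r$th power of this density has integral at most $r^{-n}$, for $r\ge1$.

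Each value of $Z$ is a cell of measure $[MN/(N+1)]^{-n}$. Put $u=\sqrt{3\ln(1/p)/n}\le1$. Since $\Gamma\ge u\log e$, the listed cells have total measure at most $e^{n(1-u)}$. Hölder's inequality with $r=e^u$ bounds their probability by

$$e^{n(1-u)(1-1/r)}r^{-n/r}=e^{n(1-u-e^{-u})}\le e^{-nu^2/3}=p .\qquad∎$$

**Relations in terms of the classical capacity.** The next lemma is a list version of the reduction in [5].

**Lemma 4.** *Let $0\le E_z\le1$ be finitely many operators on the memory output, with $\sum_zE_z\le L$. Then $S=\{z:\|\mathcal F^\dagger(E_z)\|>p\}$ has fewer than $2^{q_C+1}L/\sqrt p$ elements.*

*Proof.* Suppose otherwise, and let $J=2^{q_C}$. For each $z\in S$ choose an input whose output passes the test $E_z$ with probability above $p$. Let $\psi_z$ purify that output.

Draw codewords $z_1,\dots,z_J$ independently and uniformly from $S$. The decoder applies the tests $E_{z_1},E_{z_2},\dots$ in turn, with square-root Kraus operators, and returns the first that passes. Message $j$ is decoded with probability $\|E_{z_j}^{1/2}Y_{j-1}\cdots Y_1\psi_{z_j}\|^2$, where $Y_i=(1-E_{z_i})^{1/2}$.

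The mean $\bar Y=\mathbb EY_i$ satisfies $1-L/|S|\le\bar Y\le1$. By convexity and independence, the average over $z_1,\dots,z_{j-1}$ is at least

$$\|E_{z_j}^{1/2}\bar Y^{j-1}\psi_{z_j}\|^2\ge(\sqrt p-JL/|S|)^2\ge p/4 .$$

This contradicts the definition of $q_C$. ∎

*Proof of Theorem 1(a) and (c).* Let $\lambda$ be as in Lemma 3, and take $L=\sqrt p\,2^{n\lambda-q_C-1}$. For fixed $\theta$ and $K$, a test in the definition of $t_L(\rho_{Z\theta B})$ is a family as in Lemma 4. It therefore passes with probability at most $p+\Pr[Z\in S_{\theta,K}]$, where $|S_{\theta,K}|<2^{n\lambda}$.

Given $K$, the state of Alice's modes is independent of $\theta$. Lemma 3 thus gives $t_L\le2p$. By Lemma 1,

$$H_{\min}^{2\sqrt p}(Z|\theta B)\ge n\lambda-q_C-\log(4\sqrt p)\ge n\lambda-q_C .\qquad∎$$

**Relation in terms of the quantum capacity.** Let $M$ be an integer. We first identify a qudit inside each mode, following [24]. Put

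$$U_0=e^{2\pi i\lfloor X/\delta\rfloor/M},\qquad U_1=e^{2\pi i\lfloor P/\delta\rfloor/M}.$$

The operator $U_0$ is the product of $e^{2\pi iX/(M\delta)}$ and a $\delta$-periodic function of $X$. The first factor shifts $P$ by $4\pi/(M\delta)=\delta$. The second is a combination of shifts of $P$ by multiples of $M\delta$, so it commutes with $U_1$. Hence

$$U_0^\dagger U_1U_0=e^{2\pi i/M}U_1,\qquad U_0^M=U_1^M=1 .$$

These relations generate the algebra of $M\times M$ matrices. The mode therefore factors as $\mathbb C^M\otimes\mathcal H'$, and $U_0,U_1$ act on $\mathbb C^M$ with mutually unbiased eigenbases. Let $A$ denote the $n$ qudits. Then $\bar Z=Z\bmod M$ is exactly the outcome of measuring $A$ in the bases $\theta$.

The following lemma is of the kind supplied by one-shot coding theorems [25]. We prove it directly in the low-fidelity regime that we need.

**Lemma 5.** $H_{\min}^{\sqrt{2p}}(A|B)\ge-q_Q$.

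*Proof.* Let $J=2^{q_Q}$. By Lemma 1 it suffices to show that $t_{p/J}(\rho_{AB})\le p$. Suppose that $0\le T\le1$, $\operatorname{tr}_AT\le p/J$ and $\omega:=\operatorname{tr}\rho T>p$. Let $\psi$ purify $\rho_{AB}$.

Draw independent standard complex Gaussian vectors $\phi_1,\dots,\phi_J$ in $A$, and regard them as maps from $B$ to $AB$. Wick's formula gives

$$\mathbb E\,\phi\phi^\dagger=1,\qquad \mathbb E\,\phi\phi^\dagger T\phi\phi^\dagger=T+1\otimes\operatorname{tr}_AT .$$

Define $G=\sum_i\phi_i^\dagger T\phi_i$, $Y=(1+G/3)^{-1/2}$ and

$$\Psi=J^{-1/2}\sum_i|i\rangle\otimes\phi_i^\dagger\psi,\qquad W=3^{-1/2}\sum_i|i\rangle\otimes T^{1/2}\phi_iY .$$

The vector $\Psi$ arises from an operation on $A$ alone, which can be applied before the memory acts. Once normalized, it is therefore the output of a code. The map $W$ acts on $B$ and satisfies $W^\dagger W\le1$, so it extends to a decoder. The data $K$ only select a code from a mixture.

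Projecting the two index registers of $W\Psi$ onto the maximally entangled state leaves the vector

$$\chi=\frac{1}{\sqrt3\,J}\sum_iT^{1/2}\phi_iY\phi_i^\dagger\psi .$$

By the definition of $q_Q$, $\|\chi\|^2\le(p/7)\|\Psi\|^2$. Since $\mathbb E\|\Psi\|^2=1$, we get $\|\mathbb E\chi\|^2\le p/7$.

On the other hand, $\mathbb E\chi=3^{-1/2}T^{1/2}(1-R)\psi$ with $R=\mathbb E\,\phi_1(1-Y)\phi_1^\dagger$. From $0\le1-Y\le G/6$ we obtain

$$0\le R\le\tfrac16(T+J\operatorname{tr}_AT)\le\tfrac16(T+\omega).$$

Both $\langle\psi,R\psi\rangle$ and $\langle T\psi,RT\psi\rangle$ are thus at most $\omega/3$. By Cauchy–Schwarz, so is $|\langle T\psi,R\psi\rangle|$. It follows that $|\langle T^{1/2}\psi,\mathbb E\chi\rangle|\ge2\omega/(3\sqrt3)$. As $\|T^{1/2}\psi\|^2=\omega$, we find $\|\mathbb E\chi\|^2\ge4\omega/27>p/7$, a contradiction. ∎

*Proof of Theorem 1(b).* By Lemma 5 there is a subnormalized $\rho'$ within $\sqrt{2p}$ of $\rho_{AB}$ such that $\rho'\le2^{q_Q}1\otimes\sigma$ for a state $\sigma$. Let $\log L=n\lambda_{\rm qu}-q_Q/2$. For a test $\{E_z^\theta\}$ on $\bar Z\theta B$ with $\sum_zE^\theta_z\le L$, put

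$$\Pi_\theta=\sum_z|z_\theta\rangle\langle z_\theta|\otimes E_z^\theta ,\qquad F(\theta)=\Pi_\theta\sqrt{\rho'},$$

where $F$ takes values in the Hilbert–Schmidt space. Since $|\langle z_\theta|z'_{\theta'}\rangle|^2\le M^{-d}$,

$$\operatorname{tr}_A(\Pi_\theta\Pi_{\theta'}\Pi_\theta)=\sum_{z,z'}|\langle z_\theta|z'_{\theta'}\rangle|^2E_z^\theta E_{z'}^{\theta'}E_z^\theta\le M^{-d}L^2 .$$

Cauchy–Schwarz and $\Pi_{\theta'}^2\le\Pi_{\theta'}$ now give

$$|\langle F(\theta),F(\theta')\rangle|\le(\operatorname{tr}\rho'\Pi_\theta\Pi_{\theta'}\Pi_\theta)^{1/2}\le2^{q_Q/2}LM^{-d/2}=2^{-n\Gamma M^{1/4}}(\sqrt M)^{n-d}.$$

By Lemma 2 with $b=\sqrt M$, the test passes on $\rho'$ with probability $\langle\sqrt{\rho'},\mathbb EF\rangle\le p$. Lemma 1 and the triangle inequality yield $H_{\min}^{2\sqrt{2p}}(\bar Z|\theta B)\ge\log L$, and $2\sqrt{2p}<3\sqrt p$.

To pass from $\bar Z$ to $Z$, extend the smoothed state by a classical register that holds $Z$ or the abort flag. Then project onto the event that Alice does not abort and $\bar Z=Z\bmod M$. Neither step increases the distance or the guessing probability. ∎

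### B. Security proof against a memory-restricted Bob

*Proof of Theorem 2.* Write $\rho_{xy}$ for the operator on $B$ when $Z_0=x$ and $Z_1=y$. Then $\rho_{xy}\le\mu\sigma$ for a state $\sigma$, where $\mu=2^{-H_{\min}(Z_0Z_1|B)}$. Put $m=2^\ell$ and $\zeta=\mu m^2$. We may assume $\zeta<1$.

*Step 1: ideal states.* Take operators $\alpha_x,\beta_y\ge0$ with $\rho_0:=\rho_B-\sum_x\alpha_x-\sum_y\beta_y\ge0$. Given $f$ and $g$, assign to the hash values $(i,j)$ the operator

$$\frac1m\sum_{x:f(x)=i}\alpha_x+\frac1m\sum_{y:g(y)=j}\beta_y+\frac{\rho_0}{m^2}.$$

The first term does not depend on $j$, the second does not depend on $i$, and the third depends on neither. So this state is ideal, and it has the same trace as $\rho$.

By the minimax theorem it suffices to consider one Hermitian witness $O=O^{fg}_{ij}$ with $\|O\|\le1$ at a time. We must find $\alpha,\beta$ for which its real value exceeds its ideal value by at most $6\zeta^{1/5}$.

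*Step 2: decomposing the witness.* Let $\mathbb E$ average over $f,g$ and uniform $i,j$. Put $e_x=m\,\mathbf 1[f(x)=i]-1$ and $e'_y=m\,\mathbf 1[g(y)=j]-1$, and define

$$u_x=\mathbb E\,e_xO,\qquad w_y=\mathbb E\,e'_yO,\qquad z_{xy}=\mathbb E\,e_xe'_yO .$$

The collision property gives $\mathbb E\,e_xe_{x'}=(m-1)\delta_{xx'}$, and likewise for $e'$. Bessel's inequality, applied to $O$ acting on an arbitrary vector, gives

$$\sum_xu_x^2\le m,\qquad\sum_yw_y^2\le m,\qquad\sum_{x,y}z_{xy}^2\le m^2. \tag{5}$$

Also $\|u_x\|,\|w_y\|\le2$. The real value minus the ideal value equals

$$\sum_{x,y}\operatorname{tr}\rho_{xy}(u_x+w_y+z_{xy})-\sum_x\operatorname{tr}\alpha_xu_x-\sum_y\operatorname{tr}\beta_yw_y .$$

The mixed terms $z_{xy}$ play the role of the non-degenerate linear functions in the classical criterion of [26]. By Cauchy–Schwarz and Eq. (5), they contribute at most $(\sum\operatorname{tr}\rho_{xy}z_{xy}^2)^{1/2}\le\sqrt\zeta$.

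By semidefinite duality, the maximum of $\sum\operatorname{tr}\alpha_xu_x+\sum\operatorname{tr}\beta_yw_y$ is the infimum of $\operatorname{tr}\rho_B\Omega_0$ over all $\Omega_0\ge0$ that dominate every $u_x$ and $w_y$. Fix such an $\Omega_0$, and put $\kappa=\zeta^{1/5}$ and $\Omega=\Omega_0+\kappa$. It remains to show that

$$\Sigma:=\sum_{x,y}\operatorname{tr}\rho_{xy}(u_x+w_y-\Omega)\le4\kappa , \tag{6}$$

for then the difference is at most $\sqrt\zeta+\kappa+4\kappa\le6\kappa$.

*Step 3: proof of Eq. (6).* We may assume $\operatorname{tr}\rho_B\Omega\le4$, since otherwise $\Sigma<0$. Let $a_x$ and $b_y$ be the positive parts of $\Omega^{-1/2}u_x\Omega^{-1/2}$ and $\Omega^{-1/2}w_y\Omega^{-1/2}$. They lie between 0 and 1.

For any $0\le a,b\le1$, expanding $(1-a-b)^2\ge0$ and using $a^2\le a$ and $b^2\le b$ gives $a+b-1\le ab+ba$. Therefore

$$u_x+w_y-\Omega\le\Omega^{1/2}(a_xb_y+b_ya_x)\Omega^{1/2}.$$

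Cauchy–Schwarz and $\rho_{xy}\le\mu\sigma$ give

$$\Sigma\le2\,(\operatorname{tr}\rho_B\Omega)^{1/2}\Big(\mu\sum_{x,y}\operatorname{tr}\sigma\,\Omega^{1/2}a_xb_y^2a_x\Omega^{1/2}\Big)^{1/2}.$$

From $\Omega\ge\kappa$ and Eq. (5) we have

$$\sum_yb_y^2\le\Omega^{-1/2}\sum_yw_y\Omega^{-1}w_y\,\Omega^{-1/2}\le\frac m{\kappa^2},\qquad\sum_x\Omega^{1/2}a_x^2\Omega^{1/2}\le\sum_xu_x\Omega^{-1}u_x\le\frac m\kappa .$$

Summing first over $y$ and then over $x$ yields $\Sigma\le4(\zeta/\kappa^3)^{1/2}=4\kappa$. ∎

*Proof of Theorem 3.* Theorem 1 provides a state within $3\sqrt p$ of the non-aborting state with $H_{\min}(Z|\theta B)\ge H$. We may take it to be classical on $Z$ and $\theta$. Run the rest of the protocol on it, padding $Z_0$ and $Z_1$ to a fixed length.

Given $\theta$, these two strings determine $Z$. The syndromes lower their min-entropy by at most $nr_{\rm IR}$. Eq. (2) and Theorem 2 then place the hashed state within $6p$ of an ideal state in trace norm, and hence within $\sqrt{6p}$ in purified distance.

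The aborting branch is itself ideal. Completing both states by the appropriate multiples of it preserves their purified distance. The real state is therefore within $(3+\sqrt6)\sqrt p<\epsilon_A/4$ of an ideal one. The strict inequality leaves room for the finite-dimensional approximation of $B$. Bob's later operations map ideal states to ideal states.

By Uhlmann's theorem the real state has an extension by a classical bit $D$ at the same distance from the ideal extension. Passing to the trace norm costs a factor 2. Replacing the ideal marginal by the real one costs another factor 2. This is Eq. (1). ∎

In the version of [10], Bob chooses the index sets by measuring $\theta B$. This cannot lower the min-entropy, and given the index sets the two strings still determine $Z$. Clipping out-of-range values instead of aborting alters the state only on an event whose probability is fixed by Alice's source. Up to that probability, the proof applies unchanged.

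### C. Parameters of the comparison

For $\epsilon_A=10^{-7}$ and $n=2\times10^5$ we have $\ln(1/p)=38.59$, $\Gamma=0.05023$ and $5\log(1/p)<279$. With $M=1256$, the choice $s=0.4$ gives $\lambda_{\rm cl}\ge5.07$. We also find $\lambda_{\rm qu}\ge4.848$.

Let $G(x)=(x+1)\log(x+1)-x\log x$. A memory of 2000 modes with at most $2\times10^5$ photons in total has dimension at most $2^{2000\,G(100)}$, and $G(100)<8.1$. Hence $q_C\le16260$, and Eq. (2) gives $\ell/n\ge0.31$.

The bound of [16] converges too slowly for this block length, so we use Corollary 25 of [27]. It implies that generating $q$ ebits with fidelity $F$ over $\nu n$ pure-loss modes requires $q\le-\nu n\log(1-\tau)+\log(24/F^2)$, without an energy constraint. For $\tau=0.75$ this gives $q_Q\le2\nu n+123$, and hence $\ell/n\ge(0.48-\nu)/2$.

The entropy rate in [10] is at most $\frac12\log(2\pi e/\delta^2)<5.37$, and its capacity is $G(75)=7.68$. This gives the limits $(5.37-4.36)/4<0.26$ and $(5.37-4.36)/7.68<0.14$ quoted above.
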